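\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\LQ}{\mathrm{LQ}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sec}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Bessel modules of a pair of theta representations]
{The Bessel modules of a pair of theta representations, multiplicity one and inflation}
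\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta$ and $\theta'$ be small representations of the double cover of $\GSpin_{2n+1}$ over a non-Archimedean local field. Kaplan proved that $\theta\otimes\theta'$ has no Whittaker functional. The Whittaker module is the last member of the tower of Bessel modules, indexed by $1\leq\ell\leq n$, and we compute the whole tower. The $\ell$-th module vanishes exactly when $2\ell>n$. Otherwise it is compactly induced from a pair of small representations attached to $\GSpin_{2n-4\ell+1}$. In particular, for even $n$ the descent of $\theta\otimes\theta'$ is the Gelfand--Graev representation of $\GSpin_n$. We deduce that an irreducible quotient of $\theta\otimes\theta'$ with a nonzero descent has multiplicity one and is determined by its descent. We also extend Kaplan's hereditary property from tempered to generic representations, and his result on Langlands quotients from supercuspidal to square-integrable representations.
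\end{abstract}
\maketitle

\section{Introduction}\label{section:introduction}
Let $G_n$ be the split group $\GSpin_{2n+1}$ over a non-Archimedean local field $F$ in which $2\ne0$. Its double cover $\widetilde{G}_n$ has a family of exceptional, or small, representations. They were constructed by Bump, Friedberg and Ginzburg \cite{BFG} for $\SO_{2n+1}$ and by Kaplan \cite{K1} for $G_n$. If $\theta$ and $\theta'$ are two of them, $\theta\otimes\theta'$ is a representation of $G_n$ itself. An admissible representation $\pi$ of $G_n$ is called distinguished if
\[
\Hom_{G_n}(\theta\otimes\theta',\pi^{\vee})\ne0.
\]
The same definition applies to $\GL_n$, with the exceptional representations of Kazhdan and Patterson \cite{KP}. There it is the local form of the period which Bump and Ginzburg \cite{BG} attached to the pole of the symmetric square $L$-function.

The main theorem of Kaplan \cite{K2} states that $\theta\otimes\theta'$ has no Whittaker functional. He used it to pass from a distinguished supercuspidal representation of $\GL_n$ to a distinguished Langlands quotient on $G_n$. Our aim is to replace this vanishing statement with an exact formula, for all the twisted Jacquet modules of Bessel type.

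For $1\leq\ell\leq n$, let $N_\ell$ be the unipotent radical of the standard parabolic subgroup with Levi part $\GL_1^{\ell}\times G_{n-\ell}$. Let $a$ be an anisotropic vector in the quadratic space of $G_{n-\ell}$, and let $W$ be its orthogonal complement in that space, so that $\dim W=2n-2\ell$. The vector $a$ defines a character $\psi_{\ell,a}$ of $N_\ell$, which is fixed by $H=\GSpin(W)$. The Bessel module
\[
\B_{\ell,a}(\pi)=\pi_{N_\ell,\psi_{\ell,a}}
\]
is a representation of $H$. For $\ell=n$ it is the Whittaker module, so Kaplan's theorem reads $\B_{n,a}(\theta\otimes\theta')=0$. The following is our main result.

\begin{theorem}\label{theorem:main}
Let $\theta$ and $\theta'$ be exceptional representations of $\widetilde{G}_n$, and let $\ell$ and $a$ be arbitrary.
\begin{enumerate}
\item If $2\ell>n$, then $\B_{\ell,a}(\theta\otimes\theta')=0$.
\item If $2\ell\leq n$, there are exceptional representations $\theta^{(\ell)}$ and $\theta'^{(\ell)}$ of $\widetilde{G}_{n-2\ell}$, with the central characters of $\theta$ and $\theta'$, such that
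\[
\B_{\ell,a}(\theta\otimes\theta')\cong
\ind_{G_{n-2\ell}\ltimes N^H}^{H}\big(\theta^{(\ell)}\otimes\theta'^{(\ell)}\otimes\psi^H\big).
\]
\end{enumerate}
Here $N^H$ is the unipotent radical of a parabolic subgroup of $H$ with Levi part $\GL_1^{\ell-1}\times\GSpin_{2n-4\ell+2}$, $\psi^H$ is its Bessel character attached to a vector of length $-\ip aa/4$, and $G_{n-2\ell}$ is the stabilizer of this vector in $\GSpin_{2n-4\ell+2}$.
\end{theorem}

Thus the last nonzero member of the tower has index $m=\lfloor n/2\rfloor$. We call $\B_{m,a}(\pi)$ a descent of $\pi$. When $n=2m$, the group $N^H$ is a maximal unipotent subgroup of the quasi-split group $H$, $\psi^H$ is generic and $G_0$ is central. The theorem then says that \emph{the descent of $\theta\otimes\theta'$ is the Gelfand--Graev representation of $H$}, with a fixed character of $G_0$. When $n=2m+1$, the descent is induced from a character of a Bessel subgroup with reductive part $G_1$.

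In \cite{K2} (Section~4) multiplicity one is expected for the irreducible quotients of $\theta\otimes\theta'$. Theorem~\ref{theorem:main} gives it whenever the quotient has a nonzero descent. No assumption of unitarity, or on the supercuspidal support, is needed.

\begin{theorem}\label{theorem:multiplicity}
Assume $\operatorname{char}F=0$ and $n\geq2$. Let $\pi$ be an irreducible quotient of $\theta\otimes\theta'$, and let $a$ be such that $\B_{m,a}(\pi)\ne0$.
\begin{enumerate}
\item $\dim\Hom_{G_n}(\theta\otimes\theta',\pi)=1$.
\item If $\pi'\not\cong\pi$ is another irreducible quotient of $\theta\otimes\theta'$, then $\B_{m,a}(\pi)$ and $\B_{m,a}(\pi')$ have no irreducible quotient in common.
\item If $n$ is even, every irreducible quotient of $\B_{m,a}(\pi)$ is generic.
\end{enumerate}
\end{theorem}

Our last result concerns inflation. Put $\nu=|\det|$. For a representation $\tau$ of $\GL_n$, let $\I(\tau)$ be the representation of $G_n$ obtained from $\nu^{1/2}\tau\otimes1$ by normalized induction from the Siegel parabolic subgroup. Normalize $\theta$ and $\theta'$ as in Section~\ref{subsection:exceptional}, and let $\vartheta$ and $\vartheta'$ be the corresponding exceptional representations of $\widetilde{\GL}_n$.

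\begin{theorem}\label{theorem:inflation}
Assume $\operatorname{char}F=0$, and let $\tau$ be an irreducible generic representation of $\GL_n$.
\begin{enumerate}
\item $\Hom_{G_n}(\theta\otimes\theta',\I(\tau)^{\vee})\cong\Hom_{\GL_n}(\vartheta\otimes\vartheta',\tau^{\vee})$.
\item If $\tau$ is unitary and square-integrable, the same holds with $\I(\tau)$ replaced by its Langlands quotient $\LQ(\I(\tau))$.
\end{enumerate}
\end{theorem}

The first part was proved in \cite{K2} for tempered $\tau$, and the second for supercuspidal $\tau$. The distinguished square-integrable representations of $\GL_n$ are characterized by the pole of $L(s,\tau,\mathrm{Sym}^2)$ at $s=0$ (\cite{K3,Y}).

The closest earlier work after \cite{K2} is that of Kaplan, Lau and Liu \cite{KLL}. For even $n\geq4$ and a supercuspidal $\tau$ whose twisted symmetric square $L$-function has a pole, they constructed the local descent of $\tau$ and proved that it is nonzero, generic and supercuspidal. This provides examples for Theorem~\ref{theorem:multiplicity}. Supercuspidality of a descent rests on the vanishing of the deeper Bessel modules, which to our knowledge they obtain by way of $\theta\otimes\theta'$. We therefore claim no novelty for part~(1) of Theorem~\ref{theorem:main} when $n$ is even. The new content is the formula in part~(2), which controls the Bessel modules of all distinguished representations at once.

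The descent method is due to Ginzburg, Rallis and Soudry \cite{GRS}. In their setting $\theta\otimes\theta'$ is replaced by the functions on $(\Sp_{2n}\times\Sp_{2n})\backslash\Sp_{4n}$. For that space Lapid and Mao \cite{LM} proved existence and uniqueness of the model for the Langlands quotients coming from distinguished tempered representations, and related it to the Whittaker model of the descent. We do not prove Theorem~\ref{theorem:inflation}~(2) for all tempered $\tau$, and we do not prove multiplicity one for quotients all of whose descents vanish.

The proof of Theorem~\ref{theorem:main} starts from a result of Bump, Friedberg and Ginzburg (\cite{BFG2} Proposition~4) on the Jacquet module of $\theta$ attached to an isotropic vector. We use it as Kable \cite{Kable} used the derivatives of the exceptional representations of $\widetilde{\GL}_n$. What makes the induction work is an additional symmetry. A unipotent subgroup, acting on the factor $\theta'$ alone, turns $\B_{\ell,a}(\theta\otimes\theta')$ into a representation of $H\ltimes W$. Keeping track of this action reduces the case $(n,\ell)$ to the case $(n-2,\ell-1)$. The argument does not use the main theorem of \cite{K2}, and gives a new proof of it.

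Section~\ref{section:preliminaries} collects notation and the properties of exceptional representations that we need. Theorem~\ref{theorem:main} is proved in Section~\ref{section:Jacquet}, and Theorems~\ref{theorem:multiplicity} and \ref{theorem:inflation} in Section~\ref{section:distinguished}. References to \cite{K2} follow the numbering of the arXiv version.

\section{Preliminaries}\label{section:preliminaries}

\subsection{General notation}
We write algebraic groups for their groups of $F$-points, and fix a nontrivial character $\psi$ of $F$. A quadratic space has a nondegenerate symmetric bilinear form $\ip{\ }{\ }$. The length of a vector $v$ is $\ip vv$. We call $v$ isotropic if its length is zero, allowing $v=0$, and anisotropic otherwise. The stabilizer of $v$ in a group $L$ is $L_v$.

Representations are complex and smooth. Compact induction is denoted $\ind$, and $\pi_{U,\chi}$ is the Jacquet module with respect to a unipotent group $U$ and its character $\chi$. Neither functor is normalized, and both are exact.

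\subsection{The group $\GSpin_{2n+1}$ and its cover}
Let $V_n$ be the quadratic space with basis $e_i$, $-n\leq i\leq n$, and $\ip{e_i}{e_{-j}}=\delta_{i,j}$. We identify $V_{n-k}$ with the orthogonal complement of $e_{\pm1},\ldots,e_{\pm k}$. The group $G_n$ maps onto $\SO(V_n)$, and the kernel is its center $G_0\cong F^*$. For a nondegenerate subspace $X\subset V_n$, let $G(X)$ be the preimage of $\SO(X)$. In particular $G(V_{n-k})=G_{n-k}$. The stabilizer of $\spn(e_1,\ldots,e_k)$ is the parabolic subgroup $(\GL_k\times G_{n-k})\ltimes U_k$.

For an isotropic $e$ and $w\perp e$, let $u(e,w)$ be the unipotent element of $G_n$ which acts by
\[
v\mapsto v+\ip vw e-\ip ve w-\tfrac12\ip ww\ip ve e.
\]
It is additive in $w$. For $c\in F$, $g\in G_n$ and an isotropic $e'\perp e$,
\begin{equation}\label{eq:Eichler}
\begin{gathered}
u(ce,w)=u(e,cw),\qquad u(e,ce)=1,\qquad u(e,e')=u(e',-e),\\
g\,u(e,w)\,g^{-1}=u(ge,gw).
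\end{gathered}
\end{equation}
Put $P(X)=G(X)\ltimes X$. If $e$ and $e'$ are isotropic, orthogonal to $X$ and $\ip e{e'}\ne0$, then $w\mapsto u(e,w)$ identifies $P(X)$ with the stabilizer of $e$ in $G(X\oplus Fe\oplus Fe')$. For example $P(V_{n-1})=G_{n-1}\ltimes U_1$.

We use the double cover $\widetilde{G}_n$ of \cite{K1,K2}, and a tilde denotes a preimage in it. The cover splits uniquely over the unipotent subgroups. Hence the elements $u(e,w)$ have canonical lifts, for which we keep the same notation, and \eqref{eq:Eichler} remains valid.

\subsection{Chains and Bessel modules}
A \emph{chain} in a quadratic space $X$ is a sequence $f=(f_1,\ldots,f_\ell)$, $\ell\geq1$, of linearly independent and pairwise orthogonal vectors such that $f_1,\ldots,f_{\ell-1}$ are isotropic. Put $E_j=\spn(f_1,\ldots,f_j)$ and $E_0=0$. Let $N(f)<G(X)$ be the unipotent radical of the stabilizer of the flag $E_1\subset\cdots\subset E_{\ell-1}$. It is generated by the elements $u(f_j,w)$ with $j<\ell$ and $w\in E_j^{\perp}$. For $c\in F^{\ell}$, define a character $\psi_{f,c}$ of $N(f)\ltimes X$ by
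\[
\psi_{f,c}(w)=\psi(c_1\ip w{f_1})\quad(w\in X),\qquad
\psi_{f,c}(u(f_j,w))=\psi(c_{j+1}\ip w{f_{j+1}}).
\]
When $c=(1,\ldots,1)$ we omit it. For $k<\ell$, we may replace $f_k$ by any vector of $E_k\setminus E_{k-1}$ without changing the group or the character, provided that $c_k$ and $c_{k+1}$ are multiplied by suitable nonzero scalars.

We call $f$ a \emph{Bessel chain} if $f_\ell$ is anisotropic. In this case $W_f$ denotes a complement of $E_{\ell-1}$ in $E_\ell^{\perp}$. It is nondegenerate, of dimension $\dim X-2\ell+1$. For a representation $\pi$ of $P(X)$,
\[
\B_f(\pi)=\pi_{N(f)\ltimes X,\psi_f}
\]
is a representation of $G(W_f)$. The module $\B_{\ell,a}$ of the introduction is, by definition, $\B_f$ for $X=V_{n-1}$ and $f=(e_2,\ldots,e_\ell,a)$, where $a\in V_{n-\ell}$.

\subsection{Representations and sheaves}
Let $\pi$ be a representation of the additive group of $X$. For $b\in X$, let $\pi_b$ be its Jacquet module with respect to $w\mapsto\psi(\ip wb)$. By Fourier transform, $\pi$ is the space of compactly supported sections of an $l$-sheaf $\F$ on $X$ with stalks $\F_b=\pi_b$ (\cite{BZ1} 1.13--1.16, 5.9--5.12). A vector $w$ acts as multiplication by the function $b\mapsto\psi(\ip wb)$. In particular, $\pi=0$ if all the stalks vanish.

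For a locally closed $Y\subset X$, let $\Sec(Y,\F)$ be the space of compactly supported sections over $Y$. If $Y'$ is open in $Y$, there is an exact sequence
\begin{equation}\label{eq:open closed}
0\to\Sec(Y',\F)\to\Sec(Y,\F)\to\Sec(Y\setminus Y',\F)\to0.
\end{equation}
If $\pi$ extends to $L\ltimes X$ for a closed subgroup $L<G(X)$, and $Y$ is the $L$-orbit of $b$, then (\cite{BZ1} 2.23)
\begin{equation}\label{eq:orbit}
\Sec(Y,\F)\cong\ind_{L_b\ltimes X}^{L\ltimes X}\F_b.
\end{equation}

Now let $N=N(f)$, let $\chi$ be a character of $N$, and assume that $\pi$ extends to $N\ltimes X$. We call $b\in X$ \emph{relevant} if $(\F_b)_{N_b,\chi}\ne0$.

\begin{lemma}\label{lemma:localization}
\begin{enumerate}
\item If a locally closed $N$-stable set $Y$ contains no relevant vector, then $\Sec(Y,\F)_{N,\chi}=0$.
\item Let $A\subset X$ be a subspace and $b\in X$. Assume that $\pi$ has a nonzero $(N,\chi)$-equivariant functional $\Lambda$ such that $\Lambda\circ\pi(w)=\psi(\ip wb)\Lambda$ for all $w\in A$. Then $b+A^{\perp}$ contains a relevant vector.
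\end{enumerate}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lemma:localization}]
Unipotent groups are unimodular, so \eqref{eq:orbit} gives $\Sec(Nb,\F)_{N,\chi}\cong(\F_b)_{N_b,\chi}$. The action of $N$ is algebraic, hence constructive. For such an action, if no orbit carries a nonzero equivariant distribution, then neither does $Y$ (\cite{BZ1} Theorem~6.9 and Theorem~A). This is (1). In (2), the support of the distribution $\Lambda$ is closed, $N$-stable and contained in $b+A^{\perp}$. By \eqref{eq:open closed}, $\Lambda$ factors through the sections over its support, and we apply (1).
\end{proof}

\subsection{Exceptional representations}\label{subsection:exceptional}
We refer to \cite{K2} (Section~2.8) for the definitions. Exceptional representations are irreducible, and their twists by characters of $G_n$, or of $\GL_n$, are exceptional. If $X\subset V_n$ is the orthogonal complement of a sum of $k$ hyperbolic planes, it is conjugate to $V_{n-k}$. A representation of $\widetilde{G}(X)$ is then called exceptional if it is conjugate to an exceptional representation of $\widetilde{G}_{n-k}$.

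Let $\theta$ be an exceptional representation of $\widetilde{G}_n$, $n\geq1$. Through $U_1\cong V_{n-1}$, the module $\theta_b$ is defined for every $b\in V_{n-1}$. Put $r=[F^*:F^{*2}]$. We use the following known results.
\begin{enumerate}
\item[(E1)] If $b$ is anisotropic, $\theta_b=0$ (\cite{BFG,BFG2,K1}, see \cite{K2} Theorem~4).
\item[(E2)] $\theta_{U_n}$ is the tensor product of exceptional representations of $\widetilde{\GL}_n$ and $\widetilde{G}_0$. For $0<k<n$, $\theta_{U_k}$ embeds in a representation induced from $\widetilde{\GL}{}_k^{\square}\widetilde{G}{}_{n-k}^{\square}$ and the restrictions of two exceptional representations (\cite{K2} Section~2.8). Here $\square$ denotes the elements whose determinant, or similitude, is a square. Each of these two subgroups commutes with the whole of the other factor.
\item[(E3)] The Jacquet module of an exceptional representation of $\widetilde{\GL}_k$ along the maximal unipotent subgroup is an irreducible genuine representation of the cover of the torus (\cite{KP} Theorem~I.2.9), so its dimension is $r^{\lfloor k/2\rfloor}$. The Whittaker module is one-dimensional for $k=2$ (\cite{GP} Theorem~2.2) and zero for $k\geq3$ (\cite{KP}, and \cite{K3,Y} for even residual characteristic).
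\end{enumerate}
If we restrict an exceptional representation to the subgroup $\square$ and induce it back, we obtain the direct sum of its quadratic twists. Hence (E2) and Mackey theory give:
\begin{enumerate}
\item[(E4)] For $1\leq k\leq n$, the restriction of $\theta_{U_k}$ to either $\widetilde{\GL}_k$ or $\widetilde{G}_{n-k}$ is a direct sum of exceptional representations. So is every subquotient of this restriction.
\end{enumerate}
For $n=1$, (E1) shows that $\theta=\theta_{U_1}$, which is one-dimensional by (E2) and (E3).

Every $\theta$ is the twist by a character of a \emph{normalized} one, denoted $\theta_{1,\psi_0}$ in \cite{K2} for some additive character $\psi_0$. For a normalized $\theta$ we write $\theta_{U_n}|_{\widetilde{\GL}_n}=\nu^{(n-1)/4}\vartheta$. If $\theta$ and $\theta'$ are normalized, then $G_0$ acts trivially on $\theta\otimes\theta'$, and the squares of scalar matrices act trivially on $\vartheta\otimes\vartheta'$.

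The first assertion of the next proposition is \cite{BFG2} (Proposition~4) in the case of $\SO_{2n+1}$.

\begin{proposition}\label{proposition:stalk}
Let $b,b'\in V_{n-1}$ be isotropic with $\ip b{b'}\ne0$, and let $V'$ be their orthogonal complement in $V_{n-1}$. The elements $u(b,w)\in G_{n-1}$ act trivially on $\theta_b$, and $\theta_b$ is an exceptional representation of $\widetilde{G}(V')$.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{proposition:stalk}]
After a conjugation, $b=e_2$ and $V'=V_{n-2}$. For $1\leq k\leq n-1$, let $\theta^{[k]}$ be the Jacquet module of $\theta$ with respect to $N(f)\ltimes V_{n-1}$ and $\psi_f$, where $f=(e_2,\ldots,e_{k+1})$. Thus $\theta^{[1]}=\theta_{e_2}$. The space $V_{n-k-1}$ acts on $\theta^{[k]}$ through $u(e_{k+1},\cdot)$, and we examine the stalks $(\theta^{[k]})_z$.

Assume that $z$ is anisotropic. For $j\leq k$, the elements $u(e_{k+1},se_j)=u(e_j,-se_{k+1})$ act trivially on the stalk. Hence $u(e_{k+1},w)$ acts on it by $\psi(\ip wz)$ for all $w\in V_{n-k-1}+\spn(e_1,\ldots,e_k)$. The group of all the elements $u(e_{k+1},w)\in G_n$ is conjugate to $U_1$. Any extension of our character to this group is given by a vector of $z+\spn(e_1,\ldots,e_k)$, which is anisotropic. By (E1) the stalk vanishes.

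If $z\ne0$ is isotropic, then $k<n-1$ and the stalk is isomorphic to $\theta^{[k+1]}$. If $z=0$, the stalk is the Whittaker module of $\theta_{U_{k+1}}$ with respect to $\widetilde{\GL}_{k+1}$, which vanishes for $k\geq2$ by (E3) and (E4). By descending induction, $\theta^{[k]}=0$ for $k\geq2$. Therefore $\theta^{[1]}$ has no nonzero stalk outside $z=0$, which is the first assertion.

It follows that $\theta_{e_2}$ is the Whittaker module of $\theta_{U_2}$ with respect to $\widetilde{\GL}_2$. By (E4), it is a direct sum of $d$ exceptional representations of $\widetilde{G}_{n-2}$. Let $N'$ be the maximal unipotent subgroup of $G_{n-2}$. Again by (E4), $\theta_{U_2N'}$ is a direct sum of $d'$ exceptional representations of $\widetilde{\GL}_2$. By (E2) and (E3), the Jacquet module of an exceptional representation of $\widetilde{G}_k$ along the maximal unipotent subgroup has dimension $r^{\lfloor k/2\rfloor}$. Computing the dimensions of the Jacquet module and of the Whittaker module of $\theta_{U_2N'}$, we get
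\[
d'r=r^{\lfloor n/2\rfloor},\qquad d'=\dim(\theta_{e_2})_{N'}=d\,r^{\lfloor n/2\rfloor-1}.
\]
Hence $d=1$.
\end{proof}

\section{Twisted Jacquet modules of $\theta\otimes\theta'$}\label{section:Jacquet}
Put $V=V_{n-1}$ and $\Omega=\theta\otimes\theta'$. The group $V\cong U_1$ has two commuting actions on $\Omega$, the diagonal one and
\[
t(w)=1\otimes\theta'(u(e_1,w)).
\]
Both are normalized by $G(V)$. Let $f$ be a chain of length $\ell$ in $V$ and $c\in F^\ell$. The Jacquet module $\Omega_{c_1f_1}$ is taken with respect to the diagonal action. It is a representation of $N(f)\ltimes V$, where $V$ now acts by $t$. The stalks of the corresponding sheaf $\F$ are
\[
\F_y=\theta_x\otimes\theta'_y,\qquad x=c_1f_1-y.
\]
We say that $y$ is $(f,c)$-relevant if it is relevant for $N(f)$ and $\psi_{f,c}$. In that case both $x$ and $y$ are isotropic, by (E1).

The next lemma carries out the passage from $n$ to $n-2$ in all the arguments below.

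\begin{lemma}\label{lemma:reduction}
Let $x,y\in V$ span a totally isotropic plane and put $v=x+y$. Let $x'\in V$ be isotropic, with $\ip x{x'}=1$ and $\ip v{x'}=0$. Let $V'$ be the orthogonal complement of $x,x'$ in $V$, and let $V''$ be a complement of $Fv$ in $V'\cap v^{\perp}$, so that $G(V')_v=P(V'')$. There are exceptional representations $\rho,\rho'$ of $\widetilde{G}(V')\cong\widetilde{G}_{n-2}$ and an isomorphism of $P(V'')$-modules
\[
\theta_x\otimes\theta'_y\cong\rho\otimes\rho',
\]
under which $u(x,w)$ acts as $1\otimes\rho'(u(v,w))$, for all $w\in V'\cap v^{\perp}$.
\end{lemma}
In other words, $u(x,sv)$ acts trivially, and for $w\in V''$ the element $u(x,w)$ becomes the operator $t(w)$ of the pair $(\rho,\rho')$.

\begin{proof}[Proof of Lemma~\ref{lemma:reduction}]
Put $\rho=\theta_x$ and $\rho'=\theta'_{-x}$. They are exceptional by Proposition~\ref{proposition:stalk}. The element $T=u(x',v)$ takes $-x$ to $y$ and fixes $V'\cap v^{\perp}$ pointwise. By \eqref{eq:Eichler}, it commutes with the preimage of $G(V')_v$. Hence $1\otimes\theta'(T)^{-1}$ induces an isomorphism of $P(V'')$-modules $\theta_x\otimes\theta'_y\to\rho\otimes\rho'$.

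The element $u(x,w)$ acts trivially on $\theta_x$. Its action on $\theta'_y$ is carried to the action of $T^{-1}u(x,w)T=u(x+v,w)$ on $\theta'_{-x}$. Now $u(x+v,w)$ and $u(v,w)$ belong to the unipotent radical of the stabilizer of $Fx+Fv$, and induce the same map on $x^{\perp}/Fx$. They therefore differ by an element $u(x,w')$, which acts trivially on $\theta'_{-x}$.
\end{proof}

We prove Theorem~\ref{theorem:main} in the following stronger form.

\begin{proposition}\label{proposition:main}
Let $f$ be a Bessel chain of length $\ell$ in $V$, and put $E=E_{\ell-1}$ and $W=W_f$.
\begin{enumerate}
\item For $w\in E\oplus W$, the operator $t(w)$ descends to $\B_f(\Omega)$, and it is the identity there if $w\in E$. Thus $\B_f(\Omega)$ is a representation of $P(W)$.
\item If $2\ell>n$, then $\B_f(\Omega)=0$.
\item If $2\ell\leq n$, there is a Bessel chain $g$ of length $\ell$ in $W$, with $\ip{g_\ell}{g_\ell}=-\ip{f_\ell}{f_\ell}/4$ and $W_g\cong V_{n-2\ell}$, and there are exceptional representations $\theta^{(\ell)},\theta'^{(\ell)}$ of $\widetilde{G}(W_g)$, such that
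\[
\B_f(\Omega)\cong\ind_{(G(W_g)\ltimes N(g))\ltimes W}^{P(W)}\big(\theta^{(\ell)}\otimes\theta'^{(\ell)}\otimes\psi_g\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{proposition:main}]
Two claims locate the relevant vectors. Both are asserted for all $n$, $\theta$ and $\theta'$.

\begin{claim}\label{claim:orthogonal}
Let $f$ be any chain in $V$ such that $f_1$ is isotropic. Every $f$-relevant vector is orthogonal to $f_1,\ldots,f_\ell$.
\end{claim}

\begin{claim}\label{claim:flag}
Let $f$ be a Bessel chain in $V$, let $1\leq k\leq\ell$, and assume $c_j\ne0$ for all $j>k$. If $y$ and $x=c_1f_1-y$ belong to $E_k$, but not both to $E_{k-1}$, then $y$ is not $(f,c)$-relevant.
\end{claim}

We postpone their proofs and argue by induction on $\ell$.

Let $\ell=1$. Then $N(f)$ and $E$ are trivial, $\B_f(\Omega)=\Omega_{f_1}$, and (1) is clear. The vectors $y$ and $x=f_1-y$ are both isotropic exactly when
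\[
y=\tfrac12f_1+z,\qquad z\in W,\qquad \ip zz=-\tfrac14\ip{f_1}{f_1}.
\]
If $n=1$, then $W=0$ and there is no such $z$, which proves (2). If $n\geq2$, then $f_1$ lies in a hyperbolic plane of $V$. Hence such vectors $z$ exist, and by Witt's theorem they form one $G(W)$-orbit. Fix one of them and put $g=(z)$. The space $W_g$ is the orthogonal complement of the hyperbolic plane $Fx+Fy$. Now (3) follows from \eqref{eq:orbit} and Proposition~\ref{proposition:stalk}, with $\theta^{(1)}=\theta_x$ and $\theta'^{(1)}=\theta'_y$.

Let $\ell\geq2$, and write $N=N(f)$ and $\B=\B_f(\Omega)=\Sec(V,\F)_{N,\psi_f}$. Let $Z$ be the closed set of isotropic vectors of $E_\ell^{\perp}=E\oplus W$. By Claim~\ref{claim:orthogonal}, Lemma~\ref{lemma:localization} and \eqref{eq:open closed},
\[
\B=\Sec(Z,\F)_{N,\psi_f}.
\]
The group $N$ acts trivially on $E_\ell^{\perp}/E$. So for $w\in E\oplus W$ the function $y\mapsto\psi(\ip wy)$ on $Z$ is $N$-invariant, and it equals $1$ if $w\in E$. This proves (1).

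By Claim~\ref{claim:flag}, $E$ contains no relevant vector. Hence $\B=\Sec(Z\setminus E,\F)_{N,\psi_f}$. Regard $\B$ as a representation of $W$. Its stalk $\B_z$ vanishes unless $z\in W$ is nonzero and isotropic, and then
\[
\B_z=\Sec(z+E,\F)_{N,\psi_f}.
\]
Fix such a $z$, and put $x=-z$ and $y=f_1+z$. Choose an isotropic $x'\in W$ with $\ip x{x'}=1$. Define $V'$ as in Lemma~\ref{lemma:reduction}, put $W'=W\cap V'$, and choose $V''$ containing $W'$ and $f_2,\ldots,f_\ell$. Then $f'=(f_2,\ldots,f_\ell)$ is a Bessel chain in $V''$ with $W_{f'}=W'$, and
\[
G(W)_z=G(W')\ltimes u(x,W').
\]

The elements $u(f_j,sx')$, $j<\ell$, show that $N$ is transitive on $z+E$. Integration over this orbit gives
\[
\B_z\cong(\theta_x\otimes\theta'_y)_{N_y,\psi_f}.
\]
This isomorphism commutes with $G(W)_z$, because that group fixes $\psi_f$ and fixes $z+E$ pointwise. Since $N$ fixes $f_1$, we have $N_y=N_x$. An element of $N_x$ takes $x'$ to $x'+e$ for some $e\in E$, and so does $u(x,-e)\in N_x$. Therefore
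\[
N_y=(N\cap G(V'))\cdot u(x,E),\qquad N\cap G(V')=N(f')\ltimes u(f_1,V'').
\]
The character $\psi_f$ restricts to $\psi_{f'}$ on the first factor. It is trivial on the second, since $u(x,sf_j)=u(f_j,-sx)$ and $x\perp f_{j+1}$.

Apply Lemma~\ref{lemma:reduction}. The Jacquet module with respect to the first factor is $\B_{f'}(\rho\otimes\rho')$. The second factor acts by the operators $t(w)$ with $w\in\spn(f_2,\ldots,f_{\ell-1})$, which are trivial on this module by (1) for $f'$. We conclude that
\begin{equation}\label{eq:recursion}
\B_z\cong\B_{f'}(\rho\otimes\rho').
\end{equation}
Here $G(W')$ acts in the natural way, and $u(z,w)=u(x,-w)$ acts as $t(-w)$ for $w\in W'$.

If $2\ell>n$, then $2(\ell-1)>n-2$. By \eqref{eq:recursion} and induction all the stalks $\B_z$ vanish, which proves (2).

Assume $2\ell\leq n$. Then $\dim W\geq4$, and $W\oplus Ff_\ell$ has Witt index $n-\ell\geq2$. Hence $W$ contains nonzero isotropic vectors, and they form one $G(W)$-orbit. By \eqref{eq:orbit},
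\[
\B\cong\ind_{G(W)_z\ltimes W}^{P(W)}\B_z.
\]
Let $g'$ be the chain in $W'$ given by (3) for $f'$, and put $g=(z,-g'_1,\ldots,-g'_{\ell-1})$. Then $W_g=W_{g'}$ and $N(g)=N(g')\ltimes u(z,W')$. The characters $\psi_g$ and $\psi_{g'}$ agree on $N(g')$, and $\psi_g(u(z,w))=\psi_{g'}(-w)$. Now (3) follows from \eqref{eq:recursion} and induction in stages.

\begin{proof}[Proof of Claim~\ref{claim:orthogonal}]
We use induction on $\ell$. Let $y$ be relevant and $x=f_1-y$. Since $x$, $y$ and $f_1$ are isotropic, they are pairwise orthogonal. This settles $\ell=1$. In general $\ip y{f_j}=-\ip x{f_j}$ for all $j$. Suppose that $\ip x{f_i}\ne0$, with $i$ minimal. Then $2\leq i\leq\ell$. Also $x\notin E_{i-1}$, because $E_{i-1}\perp f_i$. In particular $x$ and $y$ are linearly independent.

For $s\in F$, the element $u_s=u(x,sf_{i-1})=u(f_{i-1},-sx)$ belongs to $N(f)_y$, and
\begin{equation}\label{eq:us}
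\psi_f(u_s)=\psi(-s\ip x{f_i}).
\end{equation}
If $i=2$, then $u_s=u(x,sf_1)=u(y,-sf_1)$ acts trivially on both $\theta_x$ and $\theta'_y$. As \eqref{eq:us} is a nontrivial character of $s$, this contradicts the relevance of $y$.

Let $i\geq3$. Choose $x'\perp E_{i-1}$ with $\ip x{x'}=1$. Since $x\perp E_{i-1}$, we can make $x'$ isotropic by adding a multiple of $x$. Apply Lemma~\ref{lemma:reduction}, with $V''$ containing the chain $f'=(f_2,\ldots,f_{i-1})$. All the vectors of $f'$ are isotropic. The group $N(f')\ltimes u(f_1,V'')$ is contained in $N(f)_y$, and $\psi_f$ restricts to $\psi_{f'}$ on it. Thus a nonzero $(N(f)_y,\psi_f)$-equivariant functional on $\F_y$ becomes a $\psi_{f'}$-equivariant functional on $\rho\otimes\rho'$, which transforms under $t(sf_{i-1})$ by \eqref{eq:us}. By Lemma~\ref{lemma:localization}~(2), there is an $f'$-relevant $y_1\in V''$ with
\[
\ip{y_1}{f_{i-1}}=-\ip x{f_i}\ne0.
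\]
This contradicts the claim for the shorter chain $f'$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:flag}]
Again we use induction on $\ell$. If $k=\ell$, one of $x$ and $y$ is anisotropic and $\F_y=0$. Assume $k<\ell$. There are three cases.

\emph{The vectors $x$ and $y$ are nonzero and proportional.} We may take $f_k=x$. For $w\in E_k^{\perp}$, the element $u(x,w)\in N(f)_y$ acts trivially on $\theta_x\otimes\theta'_y$. But $\psi_{f,c}(u(x,w))=\psi(c_{k+1}\ip w{f_{k+1}})$ is a nontrivial character of $w$. Hence $y$ is not relevant.

\emph{One of $x$ and $y$ is zero.} Then $k=1$ and the other vector is $c_1f_1\ne0$. Call a representation of $P(X)$ mixed if it has the form $\rho\otimes\rho'$, where $\rho$ is an exceptional representation of $\widetilde{G}(X)$ extended trivially to $X$, and $\rho'$ is the restriction of an exceptional representation of the next larger group. Its Jacquet module at $b\in X$ is $\rho\otimes\rho'_b$. This is zero if $b$ is anisotropic. If $b\ne0$ is isotropic, it is a mixed representation of $G(X)_b$ by Proposition~\ref{proposition:stalk}, with the roles of the two factors exchanged.

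By (E4) and Proposition~\ref{proposition:stalk}, $\F_y$ is a direct sum of mixed representations of $G(V)_{f_1}$. Here $N(f)_y=N(f)$, and $(\F_y)_{N(f),\psi_{f,c}}$ is obtained by taking Jacquet modules successively at nonzero multiples of $f_2,\ldots,f_\ell$. The last of these vectors is anisotropic, so the result is zero.

\emph{The vectors $x$ and $y$ are linearly independent.} Then $c_1\ne0$ and $k\geq2$, and neither vector lies in $E_{k-1}$. Changing the basis of the flag, we may assume $c_1=1$ and $f_k=x$. Choose an isotropic $x'$ with $\ip x{x'}=1$ and $x'\perp f_j$ for $j\ne k$. Apply Lemma~\ref{lemma:reduction}, with $V''$ containing the Bessel chain
\[
f'=(f_2,\ldots,f_{k-1},f_{k+1},\ldots,f_\ell)
\]
of length $\ell-2$. The group $N(f')\ltimes u(f_1,V'')$ is contained in $N(f)_y$. Since $V''\perp f_k$, the restriction of $\psi_{f,c}$ to it is $\psi_{f',c'}$, where
\[
c'=(c_2,\ldots,c_{k-1},0,c_{k+2},\ldots,c_\ell).
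\]
Moreover, if $w\in V''$ is orthogonal to $f_2,\ldots,f_{k-1}$, then $u(x,w)$ belongs to $N(f)_y$ and acts as $t(w)$, and $\psi_{f,c}(u(x,w))=\psi(c_{k+1}\ip w{f_{k+1}})$.

If $y$ were relevant, Lemma~\ref{lemma:localization}~(2) would give an $(f',c')$-relevant vector
\[
y_1\in c_{k+1}f_{k+1}+\spn(f_2,\ldots,f_{k-1}).
\]
Now $f_{k+1}$ is the $(k-1)$-th vector of $f'$, $c_{k+1}\ne0$, and $c'_j\ne0$ for $j>k-1$. This contradicts the claim for $f'$, $c'$ and $k-1$.
\end{proof}
This completes the proof of the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Apply Proposition~\ref{proposition:main} to $f=(e_2,\ldots,e_\ell,a)$ and restrict from $P(W)$ to $H=G(W)$. We take $N^H=N(g)$ and $\psi^H=\psi_g|_{N(g)}$. By construction, $\theta^{(\ell)}$ and $\theta'^{(\ell)}$ are obtained from $\theta$ and $\theta'$ by $\ell$ applications of Proposition~\ref{proposition:stalk}. Hence the center $\widetilde{G}_0$ acts on them by the same characters.
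\end{proof}

\section{Distinguished representations}\label{section:distinguished}
In this section $\operatorname{char}F=0$. Twisting by a character if necessary, we assume that $\theta$ and $\theta'$ are normalized. Then $\Omega=\theta\otimes\theta'$ and its subquotients are representations of $\SO(V_n)$, and their Bessel modules are representations of $\SO(W)$.

We need two results on special orthogonal groups. The first is the uniqueness of Bessel models: for an irreducible representation of the group and an irreducible representation of the reductive part of a Bessel subgroup, the space of Bessel functionals has dimension at most one (\cite{AGRS,W}, \cite{GGP} Section~15). This includes the uniqueness of Whittaker models. The second is that a nonzero Bessel module of any irreducible representation has an irreducible quotient (\cite{JZ} Section~3).

\begin{proof}[Proof of Theorem~\ref{theorem:multiplicity}]
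The exceptional representations of $\widetilde{G}_0$ and $\widetilde{G}_1$ are one-dimensional. So Theorem~\ref{theorem:main} gives $\B_{m,a}(\Omega)\cong\ind_R^H\xi$, where $R=G_{n-2m}\ltimes N^H$ is a Bessel subgroup and $\xi$ is a character extending $\psi^H$. Both $R$ and $H$ are unimodular. Hence for every irreducible representation $\sigma$ of $H$,
\begin{equation}\label{eq:at most one}
\dim\Hom_H(\B_{m,a}(\Omega),\sigma)=\dim\Hom_R(\sigma^{\vee},\xi^{-1})\leq1.
\end{equation}

The module $\B_{m,a}(\pi)$ has an irreducible quotient; let $\sigma$ be any such quotient. By exactness $\sigma$ is a quotient of $\B_{m,a}(\Omega)$. When $n$ is even, \eqref{eq:at most one} shows that $\sigma^{\vee}$ is generic. Then so is $\sigma$, which proves (3).

Let $\pi'$ be an irreducible representation such that $\B_{m,a}(\pi')$ also maps onto $\sigma$. A surjection $\Omega\to\pi\oplus\pi'$ would give a surjection $\B_{m,a}(\Omega)\to\sigma\oplus\sigma$, contrary to \eqref{eq:at most one}. By Schur's lemma, two linearly independent maps $\Omega\to\pi$ define such a surjection with $\pi'=\pi$. So do two nonzero maps to non-isomorphic $\pi$ and $\pi'$. This proves (1) and (2).
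\end{proof}

We turn to inflation. Let $j(\pi)=\nu^{-n/2}\pi_{U_n}$ be the normalized Jacquet module, regarded as a representation of $\GL_n$. For a representation $\xi$ of a general linear group with central character $\omega_\xi$, define the real number $\mathrm{e}(\xi)$ by $|\omega_\xi(z)|=|z|^{\mathrm{e}(\xi)}$. The proof combines the filtration of $j(\Omega)$ found in \cite{K2} with a Jacquet module argument of the kind introduced by Tadi\'c \cite{T}.

\begin{proof}[Proof of Theorem~\ref{theorem:inflation}]
The natural map $\Omega_{U_n}\to\theta_{U_n}\otimes\theta'_{U_n}$ gives an exact sequence
\begin{equation}\label{eq:Siegel}
0\to K\to j(\Omega)\to\nu^{-1/2}\vartheta\otimes\vartheta'\to0.
\end{equation}
The following description of $K$ is established in \cite{K2} (proofs of Proposition~4.6 and Claim~4.7). It has a finite filtration, with one quotient for each $1\leq k\leq\lfloor n/2\rfloor$. Up to twists by characters, this quotient is a subquotient of a direct sum of representations parabolically induced from $\kappa\otimes\ind_{\Sp_{2k}}^{\GL_{2k}}1$, where $\kappa$ is a representation of $\GL_{n-2k}$.

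A generic character of the maximal unipotent subgroup of $\GL_{2k}$ is nontrivial on the intersection of this subgroup with any conjugate of $\Sp_{2k}$ (\cite{OS} Proposition~2). By \cite{BZ1} (Theorem~6.9), the Whittaker module of $\ind_{\Sp_{2k}}^{\GL_{2k}}1$ is zero. The Whittaker module of a parabolically induced representation is isomorphic to that of the inducing data (\cite{BZ2} Theorem~5.2). It follows that $K$ has no irreducible generic subquotient.

By Frobenius reciprocity,
\[
\Hom_{G_n}(\Omega,\I(\tau)^{\vee})=\Hom_{\GL_n}(j(\Omega),\nu^{-1/2}\tau^{\vee}).
\]
Since $\tau^{\vee}$ is irreducible and generic, every map on the right vanishes on $K$. This proves (1).

Now let $\tau$ be unitary and square-integrable.

\begin{claim}\label{claim:segment}
Exactly one composition factor $\xi$ of $j(\I(\tau)^{\vee})$, counted with multiplicity, has $\mathrm{e}(\xi)<0$. For every irreducible subquotient $\pi$ of $\I(\tau)^{\vee}$, the module $j(\pi)$ has a generic composition factor.
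\end{claim}

Grant the claim, and let $\Pi$ be the image of a nonzero map $\Omega\to\I(\tau)^{\vee}$. Each composition factor of $\Pi$ contributes a generic composition factor $\xi$ to $j(\Pi)$. By \eqref{eq:Siegel}, $\xi$ is a subquotient of $\nu^{-1/2}\vartheta\otimes\vartheta'$, whence $\mathrm{e}(\xi)=-n/2$. There is only one such factor, so $\Pi$ is irreducible. The only irreducible subrepresentation of $\I(\tau)^{\vee}$ is $\LQ(\I(\tau))^{\vee}$, and (2) follows.

\begin{proof}[Proof of Claim~\ref{claim:segment}]
Let $\times$ denote normalized parabolic induction for general linear groups. For a unitary supercuspidal representation $\varrho$ of $\GL_d$, let $\Delta_\varrho[p,q]$ be the irreducible subrepresentation of $\nu^q\varrho\times\nu^{q-1}\varrho\times\cdots\times\nu^p\varrho$. It is omitted when $p=q+1$. By \cite{Z} (Section~9), $\nu^{1/2}\tau=\Delta_\varrho[1-b,b]$ for some $\varrho$, where $2b=n/d$ is an integer. By the structure formula of \cite{T}, $j(\I(\tau)^{\vee})$ has the same composition factors as the direct sum of
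\[
\xi_i=\Delta_{\varrho^{\vee}}[-i,b-1]\times\Delta_\varrho[i+1,b],\qquad i=-b,-b+1,\ldots,b.
\]
We have $\mathrm{e}(\xi_i)=d(b^2-i(i+1))$. This is positive unless $i=b$, and $\xi_b=\nu^{-1/2}\tau^{\vee}$ is irreducible. The first assertion follows.

The supercuspidal support of $\pi$ lies on the Levi subgroup $\GL_d^{2b}$ of $\GL_n$, so $j(\pi)\ne0$. Choose a composition factor $\xi$ of $j(\pi)$ with $\mathrm{e}(\xi)$ minimal, and suppose that it is not generic. It is then a factor of some $\xi_i$ whose two segments are linked. This forces $\varrho\cong\varrho^{\vee}$ and $0\leq i\leq b-1$. In this case $\xi_i$ has length two, and its non-generic factor is its subrepresentation (\cite{Z} Section~9). Thus $\xi$ embeds in a product of twists of $\varrho$ whose last term is $\nu^{i+1}\varrho$. Consequently the normalized Jacquet module of $\pi$ on $\GL_d^{2b}$ has a factor $\mu\otimes\nu^{i+1}\varrho$, where $\mu$ is a supercuspidal representation of $\GL_d^{2b-1}$.

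By transitivity of Jacquet functors, this factor comes from an irreducible factor $\mu\otimes\sigma$ of the normalized Jacquet module of $\pi$ on $\GL_d^{2b-1}\times\SO_{2d+1}$. Here $\sigma$ is a subquotient of the representation of $\SO_{2d+1}$ induced from $\nu^{i+1}\varrho$. For real $s$, the representation induced from $\nu^s\varrho$ can be reducible only if $s\in\{0,\pm1/2\}$ (\cite{Sh}). As $i+1\geq1$, $\sigma$ is the full induced representation, and $\mu\otimes\nu^{-i-1}\varrho$ also occurs in the Jacquet module of $\pi$. It comes from a factor $\xi'$ of $j(\pi)$ with $\mathrm{e}(\xi')=\mathrm{e}(\xi)-2d(i+1)$. This contradicts the choice of $\xi$.
\end{proof}
The proof of the theorem is complete.
\end{proof}

\end{document}
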